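\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\I}{\mathcal I}
\newcommand{\Ent}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\Cvx}{\mathcal C}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Brunn-Minkowski inequalities and spectral estimates]{Brunn-Minkowski inequalities for logarithmic Sobolev constants and spectral estimates on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Brunn-Minkowski inequalities, with their equality cases, for the optimal constants in entropy-energy and logarithmic Sobolev inequalities on convex domains of $\R^d$. These are focusing problems, to which the classical arguments do not apply. We deduce that the Brunn-Minkowski inequality for the best constant in the embedding of $\mathrm H^1_0$ into $\mathrm L^q$ holds, for all subcritical $q>2$, up to an explicit factor $1+O(1/d)$. By duality we obtain convexity properties of optimal lower bounds for the first eigenvalue of Schr\"odinger operators.
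\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\ge2$ and let $\Cvx$ be the class of nonempty, bounded, open, convex subsets of $\R^d$. We are interested in the way the best constant
\[
\K_q(\Omega):=\inf_{u\in\mathrm H^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_q^2}
\]
and its logarithmic analogues vary along Minkowski combinations
\[
\Omega_t:=(1-t)\,\Omega_0+t\,\Omega_1\,,\qquad\Omega_0,\ \Omega_1\in\Cvx\,,\quad t\in(0,1)\,.
\]
The constant $\K_q$ is homogeneous of degree $-1/\gamma$, where $1/\gamma=2-d+2\,d/q$, so that the corresponding Brunn-Minkowski inequality reads
\begin{equation}\label{BM}
\K_q(\Omega_t)^{-\gamma}\ge(1-t)\,\K_q(\Omega_0)^{-\gamma}+t\,\K_q(\Omega_1)^{-\gamma}\,.
\end{equation}

For $q\le2$ the situation is well understood. Inequality~\eqref{BM} is due to H.J.~Brascamp and E.H.~Lieb \cite{BL} for the first eigenvalue ($q=2$; see \cite{BCR} for a recent proof), to C.~Borell \cite{Borell} for the torsional rigidity ($q=1$), and to A.~Colesanti \cite{Colesanti} for $1<q<2$. The usual method builds a subsolution $U$ of the Euler-Lagrange equation on $\Omega_t$ by infimal convolution, which gives $\K_q(\Omega_t)\le\|U\|_q^{q-2}$. Inequalities of Pr\'ekopa-Leindler type then bound $\|U\|_q$ from below, and this is of no help in the \emph{focusing} case $q>2$.

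That case is closely related to the uniqueness problem for the Lane-Emden equation on convex domains. In the plane, uniqueness was proved by C.-S.~Lin \cite{Lin} for minimizers (also see \cite{BF}), and very recently for all positive solutions in \cite{BCDT,CLPZZ}, by means of the Minkowski problem associated with $\K_q$. These arguments are two-dimensional. For the logarithmic nonlinearity, M.~Gallo, S.~Mosconi and M.~Squassina \cite{GMS} have constructed log-concave solutions in any dimension, and the classification of positive solutions is the subject of \cite{Class}. We know of no inequality of Brunn-Minkowski type for any of these focusing problems when $d\ge3$.

Here we settle the question for the logarithmic problems, in every dimension and with the equality cases. For $\K_q$ itself we fall short of~\eqref{BM}: we prove it up to an explicit factor, which does not depend on the domains and tends to $1$ as $d\to+\infty$, uniformly in the whole subcritical range.

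Some notation is needed. Let $2^*=2\,d/(d-2)$ if $d\ge3$ and $2^*=+\infty$ if $d=2$. To $q\in(2,2^*)$ we associate
\[
p:=\frac q{q-2}>\frac d2\,,\qquad\vartheta:=\frac d{2\,p}\in(0,1)\,,\qquad\gamma=\frac1{2\,(1-\vartheta)}\,.
\]
On the set $\M(\Omega):=\{u\in\mathrm H^1_0(\Omega):\|u\|_2=1\}$ we consider the energy and the entropy
\[
\I[u]:=\int_\Omega|\nabla u|^2\,dx\,,\qquad\Ent[u]:=\int_\Omega u^2\,\log u^2\,dx\,,
\]
and the optimal constants in the entropy-energy and logarithmic Sobolev inequalities,
\[
\E_q(\Omega):=\inf_{u\in\M(\Omega)}\I[u]\;e^{-\Ent[u]/p}\,,\qquad\Lambda_c(\Omega):=\inf_{u\in\M(\Omega)}\big(\I[u]-c\,\Ent[u]\big)\quad(c>0)\,.
\]
The constant $\E_q$ has the same homogeneity as $\K_q$.

\begin{thm}\label{Thm1} Let $d\ge2$, $\Omega_0$, $\Omega_1\in\Cvx$ and $t\in(0,1)$. For any $q\in(2,2^*)$ we have
\begin{equation}\label{BME}
\E_q(\Omega_t)^{-\gamma}\ge(1-t)\,\E_q(\Omega_0)^{-\gamma}+t\,\E_q(\Omega_1)^{-\gamma}\,,
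\end{equation}
with equality if and only if $\Omega_1=a\,\Omega_0+b$ for some $a>0$ and $b\in\R^d$. For any $c>0$ we have
\begin{equation}\label{BML}
\Lambda_c(\Omega_t)\le(1-t)\,\Lambda_c(\Omega_0)+t\,\Lambda_c(\Omega_1)\,,
\end{equation}
with equality if and only if $\Omega_1$ is a translate of $\Omega_0$.
\end{thm}

No symmetry and no smoothness is assumed. Inequality~\eqref{BME} is exactly the limit of~\eqref{BM} along Cartesian powers of the domains: see Appendix~\ref{App:Powers}.

Inequality~\eqref{BML} has a spectral formulation. Let
\[
\lambda_1(\Omega,V):=\inf_{u\in\M(\Omega)}\int_\Omega\big(|\nabla u|^2-V\,u^2\big)\,dx
\]
be the first Dirichlet eigenvalue of $-\Delta-V$.

\begin{cor}\label{Cor:Exp} Let $c>0$ and let $V_0$, $V_1$ be potentials such that $\int_{\Omega_i}e^{V_i/c}\,dx\le1$ for $i=0$, $1$. Then there is a concave potential $V$ on $\Omega_t$ such that $\int_{\Omega_t}e^{V/c}\,dx=1$ and
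\[
\lambda_1(\Omega_t,V)\le(1-t)\,\lambda_1(\Omega_0,V_0)+t\,\lambda_1(\Omega_1,V_1)\,.
\]
\end{cor}

This should be compared with \cite{BL}, where the same eigenvalue inequality is obtained with the sup-convolution of $V_0$ and $V_1$. If both constraints are saturated, that potential satisfies $\int e^{V/c}\,dx\ge1$ by the Pr\'ekopa-Leindler inequality, and in general it is not admissible.

\medskip Our second result deals with $\K_q$. Let
\[
\delta:=\frac{q-2}2\,,\qquad\beta_q:=1+\delta+\delta^2\,,\qquad\kappa_q:=\beta_q\,e^\delta\,.
\]
Since $\beta_q\le e^{3\delta/2}$, we have $\kappa_q\le e^{5(q-2)/4}$, and in particular
\[
\kappa_q\le e^{\frac5{d-2}}\quad\forall\,q\in(2,2^*)\quad\mbox{if}\quad d\ge3\,.
\]

\begin{thm}\label{Thm2} Let $d\ge2$ and $q\in(2,2^*)$. For any $\Omega\in\Cvx$ we have
\begin{equation}\label{Comparison}
\K_q(\Omega)\le\E_q(\Omega)\le\kappa_q\,\K_q(\Omega)\,.
\end{equation}
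As a consequence, for any $\Omega_0$, $\Omega_1\in\Cvx$ and $t\in(0,1)$,
\begin{equation}\label{BMK}
\K_q(\Omega_t)\le\kappa_q\,\Big[(1-t)\,\K_q(\Omega_0)^{-\gamma}+t\,\K_q(\Omega_1)^{-\gamma}\Big]^{-1/\gamma}\,.
\end{equation}
\end{thm}

Inequality~\eqref{BM} is~\eqref{BMK} with $\kappa_q$ replaced by $1$. The least energy solutions of $-\Delta U=U^{q-1}$ in $\mathrm H^1_0(\Omega)$ satisfy $\|\nabla U\|_2^2=\K_q(\Omega)^p$, so that for this energy the loss is $\kappa_q^p$. It is bounded by an absolute constant when $d\ge3$ and tends to $e^2$ as $q\to2$. On the other hand, \eqref{BMK} says little when $1-\vartheta$ is much smaller than $1/d$. The order $1/d$ cannot be improved in~\eqref{Comparison} (see Appendix~\ref{App:Order}), so removing the factor from~\eqref{BMK} would require a different argument.

The counterpart of Corollary~\ref{Cor:Exp} for potentials in $\mathrm L^p$ is the following.

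\begin{cor}\label{Cor:Lp} Let $q\in(2,2^*)$, $\mu>0$ and assume that $\|V_i\|_{\mathrm L^p(\Omega_i)}\le\mu$ for $i=0$, $1$. Then there is a log-concave potential $V$ on $\Omega_t$ such that $\|V\|_{\mathrm L^p(\Omega_t)}=\kappa_q\,\mu$ and
\[
\lambda_1(\Omega_t,V)\le\beta_q\,\big[(1-t)\,\lambda_1(\Omega_0,V_0)+t\,\lambda_1(\Omega_1,V_1)\big]\,.
\]
\end{cor}

\medskip All these results rest on one inequality, Lemma~\ref{Lem:Main}, which is proved in Section~\ref{Sec:Main}. Inequality~\eqref{BME} is deduced from it in Section~\ref{Sec:BM}. In Section~\ref{Sec:Sobolev} we prove Theorem~\ref{Thm2} and Corollary~\ref{Cor:Lp}. The logarithmic Sobolev case, that is, \eqref{BML} and Corollary~\ref{Cor:Exp}, is treated in Section~\ref{Sec:Log}. An appendix contains two observations on large dimensions.

\section{An entropy-energy inequality on convex domains}\label{Sec:Main}

\subsection{Optimal functions}\label{Sec:Prelim}

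We begin with some standard facts. The Euclidean logarithmic Sobolev inequality \cite{Stam,Weissler} states that
\begin{equation}\label{Stam}
\I[u]\ge\tfrac12\,\pi\,e\,d\;e^{\frac2d\,\Ent[u]}\quad\forall\,u\in\M(\Omega)\,.
\end{equation}
As $1/p<2/d$, the energy is bounded on the sublevel sets of each of the functionals
\begin{equation}\label{Functionals}
\I-c\,\Ent\,,\qquad\I\,e^{-\Ent/p}\,,\qquad\I-\mu\,e^{\Ent/p}\qquad(c,\ \mu>0)\,.
\end{equation}
By Rellich's theorem, $\Ent$ is sequentially continuous for the weak topology of $\mathrm H^1_0(\Omega)$. Hence the three functionals have nonnegative minimizers on $\M(\Omega)$, and minimizing sequences are relatively compact in $\mathrm H^1_0(\Omega)$.

A nonnegative minimizer $u$ for $\Lambda_c(\Omega)$ solves
\begin{equation}\label{EL}
-\,\Delta u=c\,u\,\log u^2+\Lambda_c(\Omega)\,u\,.
\end{equation}
The nonlinearity is subcritical and locally H\"older continuous. By elliptic regularity \cite{GT}, $u\in C^2(\Omega)$, and $u\in C^2(\overline\Omega)$ if $\partial\Omega$ is smooth. The strong maximum principle and the boundary point lemma of J.L.~V\'azquez \cite{Vazquez} apply, because $\int_0^{1/2}s^{-1}\,|\log s|^{-1/2}\,ds=+\infty$. Thus $u$ is positive, hence smooth, in $\Omega$. If $\partial\Omega$ is smooth, with outer unit normal $\nu$, then $\nabla u=-\,|\nabla u|\,\nu\neq0$ on $\partial\Omega$.

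The function $\psi:=-\log u$ solves $\Delta\psi=|\nabla\psi|^2-2\,c\,\psi+\Lambda_c(\Omega)$, and by differentiation
\begin{equation}\label{Gradient}
\big(\Delta-2\,\nabla\psi\cdot\nabla\big)\,\partial_i\psi=-\,2\,c\,\partial_i\psi\,,\qquad i=1,\dots,d\,.
\end{equation}

\subsection{The main inequality}

We denote by $h_K(\omega):=\sup_{y\in K}y\cdot\omega$ the support function of $K\in\Cvx$.

\begin{lem}\label{Lem:Main} Let $\Omega\in\Cvx$ and $c>0$. There is a unique nonnegative minimizer $u$ for $\Lambda_c(\Omega)$. It is log-concave, and
\[
m:=2\,\I[u]-c\,d>0\,.
\]
Moreover there is a finite nonnegative measure $\sigma$ on $\Sph$, with $\int h_\Omega\,d\sigma=1$, which has the following property. For any $K\in\Cvx$ and $w\in\M(K)$, the numbers
\[
s:=\int_{\Sph}h_K\,d\sigma\qquad\mbox{and}\qquad z:=e^{\frac1d\,(\Ent[w]-\Ent[u])}
\]
are positive and
\begin{equation}\label{Main}
\I[w]\ge\frac{c\,d}2\,z^2+\frac m{2\,s^2}\,.
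\end{equation}
If equality holds and $w$ is positive and continuous in $K$, then for some $b\in\R^d$ we have $\Omega=z\,K+b$ and $w(y)=z^{d/2}\,u(z\,y+b)$.
\end{lem}

Both sides of~\eqref{Main} coincide when $K=\Omega$ and $w=u$. The first term on the right has the form of~\eqref{Stam}, and the second one has the form of Minkowski's first inequality for the Dirichlet eigenvalue. The point of the lemma is~\eqref{Main}. Log-concavity and uniqueness come out of the proof, and we claim no novelty for them (see \cite{GMS,Class}).

The proof occupies the rest of this section. We show that $u$ is more log-concave than the Gaussian solution of~\eqref{EL}, we interpret this as the positivity of a divergence-free tensor, and we test this tensor against a transport map.

\subsection{Uniform log-concavity}

The two-point function used below is of the type introduced by B.~Andrews and J.~Clutterbuck in \cite{AC}. The analysis near the boundary is that of N.~Korevaar \cite{Korevaar}.

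\begin{prop}\label{Prop:Hessian} Assume that $\partial\Omega$ is smooth, with positive principal curvatures. If $u=e^{-\psi}$ is a nonnegative minimizer for $\Lambda_c(\Omega)$, then $D^2\psi\ge c\,\Id$ in $\Omega$.\end{prop}

\begin{proof} On $\mathcal O:=\{(x,y)\in\Omega\times\Omega:x\neq y\}$ we set
\[
r:=|y-x|\,,\quad\omega:=\frac{y-x}r\,,\quad X:=\nabla\psi(y)-\nabla\psi(x)\,,\quad\Phi:=\big(X-c\,(y-x)\big)\cdot\omega\,.
\]
It is enough to show that $\Phi\ge0$, since we can then divide by $r$ and let $y\to x$.

\smallskip\noindent\emph{Behavior at the boundary of $\mathcal O$.} On $\partial\Omega$, the restriction of $-D^2u$ to the tangent space $(\nabla u)^\perp$ is $|\nabla u|$ times the second fundamental form, which is positive definite. By compactness there is a constant $C>0$ such that $C\,\nabla u\otimes\nabla u-D^2u$ is positive definite on $\partial\Omega$, and therefore near $\partial\Omega$. Hence
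\[
u\,D^2\psi=u^{-1}\,\nabla u\otimes\nabla u-D^2u>0
\]
near $\partial\Omega$, and $D^2\psi$ is bounded from below in $\Omega$. This gives $\Phi\ge-\,C'\,r$ on $\mathcal O$.

Next, let $(x_n,y_n)\to(x,y)\in\partial\mathcal O$ with $x\neq y$. If $y\in\partial\Omega$, then $\omega\cdot\nu(y)>0$ by strict convexity, so that
\[
\nabla\psi(y_n)\cdot\omega_n=-\,\frac{\nabla u(y_n)\cdot\omega_n}{u(y_n)}\to+\infty\,.
\]
If $y\in\Omega$, this term is bounded. The same alternative holds for $-\,\nabla\psi(x_n)\cdot\omega_n$. At least one of the two points is on $\partial\Omega$, so $\Phi(x_n,y_n)\to+\infty$. Altogether, for any $\eps>0$, the open set $\mathcal U:=\{\Phi<-\,\eps\}$ is relatively compact in $\mathcal O$.

\smallskip\noindent\emph{A minimum principle.} Consider the degenerate elliptic operator
\[
\mathcal L:=\sum_{i=1}^d\big(\partial_{x_i}+\partial_{y_i}\big)^2-2\,\nabla\psi(x)\cdot\nabla_x-2\,\nabla\psi(y)\cdot\nabla_y\,.
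\]
By~\eqref{Gradient} we have $\mathcal LX=-\,2\,c\,X$, while $\mathcal L(y-x)=-\,2\,X$. Therefore
\[
\mathcal L\big(X-c\,(y-x)\big)=0\,.
\]
The fields $\partial_{x_i}+\partial_{y_i}$ annihilate $\omega$, and $\mathcal L\omega=-\,2\,X^\perp/r$ with $X^\perp:=X-(X\cdot\omega)\,\omega$. There is thus no cross term in $\mathcal L\Phi$, and
\[
\mathcal L\Phi=-\,\frac2r\,|X^\perp|^2\le0\,.
\]
Suppose that $\mathcal U$ is not empty. For $k$ large, $\mathcal L\,e^{k\,x_1}=(k^2-2\,k\,\partial_1\psi(x))\,e^{k\,x_1}$ is positive on $\overline{\mathcal U}$. For any $\tau>0$, the function $\Phi-\tau\,e^{k\,x_1}$ then has no local minimum in $\mathcal U$ and reaches its minimum over $\overline{\mathcal U}$ on $\partial\mathcal U$, where $\Phi=-\,\eps$. Letting $\tau\to0$, we get $\Phi\ge-\,\eps$ in $\mathcal U$, a contradiction.
\end{proof}

\subsection{A nonnegative divergence-free tensor}

To a nonnegative minimizer $u=e^{-\psi}$ we associate
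\[
\T:=u^2\,\big(D^2\psi-c\,\Id\big)=\nabla u\otimes\nabla u-u\,D^2u-c\,u^2\,\Id\,.
\]
Equation~\eqref{Gradient} says precisely that $\operatorname{div}\T=0$, and~\eqref{EL} shows that
\begin{equation}\label{Trace}
\int_\Omega\tr\T\,dx=2\,\I[u]-c\,d=m\,.
\end{equation}
From now on, the Hessian $D^2\phi$ of a convex function $\phi$ is understood in the sense of Alexandrov. It is the density of the absolutely continuous part of the distributional Hessian. If $\phi_\eps$ is a standard mollification of $\phi$, then $\nabla\phi_\eps\to\nabla\phi$ and $D^2\phi_\eps\to D^2\phi$ almost everywhere.

\begin{prop}\label{Prop:Stress} Let $\Omega\in\Cvx$ and $c>0$. There are a nonnegative minimizer $u$ for $\Lambda_c(\Omega)$, with $\T\ge0$ and $m>0$, and a finite nonnegative measure $\sigma$ on $\Sph$, with $\int h_\Omega\,d\sigma=1$, such that
\begin{equation}\label{Stress}
\int_\Omega\tr\big(\T\,D^2\phi\big)\,dx\le m\int_{\Sph}h_K\,d\sigma
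\end{equation}
for any $K\in\Cvx$ and any convex function $\phi:\R^d\to\R$ with $\nabla\phi\in\overline K$ almost everywhere.\end{prop}

\begin{proof} Let $\Omega_n\subset\Omega$ be smooth convex domains with positive principal curvatures which converge to $\Omega$ in the Hausdorff distance (see \cite[Section~3.4]{Schneider}). Let $u_n$ be nonnegative minimizers for $\Lambda_c(\Omega_n)$, with tensors $\T_n$, and let $m_n:=2\,\I[u_n]-c\,d$.

Any compact subset of $\Omega$ is contained in $\Omega_n$ for $n$ large, so $(u_n)$ is a minimizing sequence for $\Lambda_c(\Omega)$. Along a subsequence it converges to a nonnegative minimizer $u$ in $\mathrm H^1_0(\Omega)$, and also in $C^2_{\rm loc}(\Omega)$ by interior estimates for~\eqref{EL}. Hence $m_n\to m$ and $\T_n\to\T$ locally uniformly, and $\T\ge0$ by Proposition~\ref{Prop:Hessian}. If $m$ were zero, then $\T\equiv0$ by~\eqref{Trace} and $u$ would be the restriction of a Gaussian function, which is impossible in $\mathrm H^1_0(\Omega)$. Thus $m>0$.

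The tensor $\T_n$ is continuous on $\overline{\Omega_n}$, divergence-free in $\Omega_n$, and equal to $|\nabla u_n|^2\,\nu\otimes\nu$ on $\partial\Omega_n$. For any smooth function $\phi$, the divergence theorem gives
\begin{equation}\label{Div}
\int_{\Omega_n}\tr\big(\T_n\,D^2\phi\big)\,dx=\int_{\partial\Omega_n}\nu\cdot\nabla\phi\;|\nabla u_n|^2\,dS\,.
\end{equation}
Let $\sigma_n$ be the image of $|\nabla u_n|^2\,dS$ under the Gauss map. With $\phi(x)=|x-x_0|^2/2$ we find
\[
\int_{\Sph}\big(h_{\Omega_n}(\omega)-x_0\cdot\omega\big)\,d\sigma_n=m_n\quad\forall\,x_0\in\R^d\,.
\]
Taking $x_0\in\Omega$, we see that the total mass of $\sigma_n$ is bounded. A subsequence converges weakly to a measure that we write as $m\,\sigma$. Taking $x_0=0$, we get $\int h_\Omega\,d\sigma=1$.

If $\phi$ is smooth and convex with $\nabla\phi\in\overline K$, the right-hand side of~\eqref{Div} is at most $\int h_K\,d\sigma_n$, and the integrand on the left is nonnegative. Then~\eqref{Stress} follows from Fatou's lemma. For a general $\phi$, we apply this to $\phi_\eps$, whose gradient is still in $\overline K$, and use Fatou's lemma again.
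\end{proof}

\subsection{Transport of the logarithmic gradient}

Let $u=e^{-\psi}$ and $\sigma$ be given by Proposition~\ref{Prop:Stress}, and let $K\in\Cvx$, $w\in\M(K)$. We shall use the following results of Y.~Brenier \cite{Brenier} and R.J.~McCann \cite{McCann}; also see \cite[Chapters~2 and~4]{Villani}. There are convex functions $\phi$ and $\varphi$ on $\R^d$, with $\nabla\phi\in\overline K$ and $\nabla\varphi\in\overline\Omega$, such that $\nabla\phi$ pushes $u^2\,dx$ forward to $w^2\,dy$ and $\nabla\varphi\circ\nabla\phi$ is the identity almost everywhere in $\Omega$. For almost every $x\in\Omega$, the matrix $A(x):=D^2\phi(x)$ is positive definite and
\begin{equation}\label{MA}
D^2\varphi\big(\nabla\phi(x)\big)=A(x)^{-1}\,,\qquad u^2(x)=w^2\big(\nabla\phi(x)\big)\,\det A(x)\,.
\end{equation}
If $w$ is positive and continuous in $K$, we let $R:=\int_Kw^2\,d(\Delta\varphi)_{\rm s}\ge0$, where $(\Delta\varphi)_{\rm s}$ is the singular part of the distributional Laplacian of $\varphi$. Otherwise we let $R:=0$.

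In the transport proofs of the logarithmic Sobolev and Sobolev inequalities \cite{Cordero,CNV}, the energy of $w$ is tested against the map $\nabla\varphi$. Here we compose this map with a vector field built from $\nabla\psi$.

\begin{prop}\label{Prop:Transport} For any $\xi$, $\zeta>0$ we have
\begin{equation}\label{Transport}
\I[w]\ge\xi\,c\left(\int_\Omega u^2\,\tr A^{-1}\,dx+R\right)+\zeta\int_\Omega\tr\big(\T\,A^{-1}\big)\,dx-\frac{c\,d}2\,\xi^2-\frac m2\,\zeta^2\,.
\end{equation}
\end{prop}

\begin{proof} The statement is unchanged if $\Omega$ is translated, so we may assume that $\int_\Omega x\,u^2\,dx=0$. Then $0\in\Omega$. The function $\chi:=\psi-\frac c2\,|x|^2$ is convex and $\T=u^2\,D^2\chi$. For $\tau\in(0,1]$, let
\[
G_\tau(x):=\xi\,c\,x+\zeta\,\nabla\chi(\tau\,x)\,.
\]
If $\tau<1$, this field is smooth near $\overline\Omega$, so that $F:=G_\tau\circ\nabla\varphi_\eps$ is smooth and bounded on $\R^d$. By expanding $\int|\nabla w+w\,F|^2\,dy\ge0$ we obtain
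\[
\I[w]\ge\int w^2\,\operatorname{div}F\,dy-\int w^2\,|F|^2\,dy\,,
\]
where
\[
\operatorname{div}F=\xi\,c\,\Delta\varphi_\eps+\zeta\,\tau\,\tr\big(D^2\chi(\tau\,\nabla\varphi_\eps)\,D^2\varphi_\eps\big)
\]
is a sum of two nonnegative terms. We let $\eps\to0$, using Fatou's lemma for these terms and dominated convergence for $|F|^2$. If $w$ is positive and continuous in $K$, we use instead for the first term that $\Delta\varphi_\eps$ converges to the distributional Laplacian weakly as measures and that $w^2\,\mathbf 1_K$ is lower semicontinuous; this retains the term $R$. After the change of variables $y=\nabla\phi(x)$, we arrive at
\begin{multline}\label{Tau}
\I[w]\ge\xi\,c\left(\int_\Omega u^2\,\tr A^{-1}\,dx+R\right)\\
+\zeta\,\tau\int_\Omega u^2\,\tr\big(D^2\chi(\tau\,x)\,A^{-1}\big)\,dx-\int_\Omega u^2\,|G_\tau|^2\,dx\,.
\end{multline}

By convexity, $\psi(\tau\,x)\le\psi(x)+\psi(0)-\inf_\Omega\psi$. The ratio $u(x)/u(\tau\,x)$ is therefore uniformly bounded, and it tends to $1$ pointwise as $\tau\to1$. Hence
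\[
u(x)\,\nabla\psi(\tau\,x)=-\,\frac{u(x)}{u(\tau\,x)}\,\nabla u(\tau\,x)\longrightarrow-\,\nabla u(x)\quad\mbox{in}\quad\mathrm L^2(\Omega)\,,
\]
and $u\,G_\tau\to u\,G_1$ in $\mathrm L^2(\Omega)$. By Fatou's lemma, \eqref{Tau} also holds for $\tau=1$.

It remains to estimate $\int_\Omega u^2\,|G_1|^2\,dx$. By our choice of origin and the convexity of $\chi$,
\[
\theta:=c\int_\Omega u^2\,x\cdot\nabla\chi\,dx=c\int_\Omega u^2\,x\cdot\big(\nabla\chi(x)-\nabla\chi(0)\big)\,dx\ge0\,.
\]
The identities $\int_\Omega u^2\,x\cdot\nabla\psi\,dx=d/2$ and $\int_\Omega u^2\,|\nabla\psi|^2\,dx=\I[u]=(c\,d+m)/2$ give
\[
c^2\int_\Omega u^2\,|x|^2\,dx=\frac{c\,d}2-\theta\,,\qquad\int_\Omega u^2\,|\nabla\chi|^2\,dx=\frac m2-\theta\,.
\]
It follows that
\[
\int_\Omega u^2\,|G_1|^2\,dx=\frac{c\,d}2\,\xi^2+\frac m2\,\zeta^2-\theta\,(\xi-\zeta)^2\,,
\]
which proves~\eqref{Transport}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Main}] We bound from below the two integrals in~\eqref{Transport}, both of which are finite by that inequality. By~\eqref{MA},
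\[
\int_\Omega u^2\,\log\det A^{-1}\,dx=\Ent[w]-\Ent[u]=d\,\log z\,.
\]
The arithmetic-geometric mean inequality and Jensen's inequality then give
\begin{equation}\label{AMGM}
\int_\Omega u^2\,\tr A^{-1}\,dx\ge d\int_\Omega u^2\,\big(\det A^{-1}\big)^{1/d}\,dx\ge d\,z\,,
\end{equation}
with equality throughout only if $A^{-1}=z\,\Id$ almost everywhere.

For any $k\in\R$ we have $A^{-1}\ge2\,k\,\Id-k^2\,A$. Since $\T\ge0$, we infer from~\eqref{Trace} and~\eqref{Stress} that
\[
\int_\Omega\tr\big(\T\,A^{-1}\big)\,dx\ge m\,\big(2\,k-k^2\,s\big)\quad\forall\,k\in\R\,.
\]
The left-hand side is finite, so $s>0$, and the choice $k=1/s$ gives the lower bound $m/s$. Inequality~\eqref{Main} now follows from~\eqref{Transport} with $\xi=z$ and $\zeta=1/s$.

Assume that equality holds and that $w$ is positive and continuous in $K$. Then $R=0$ and there is equality in~\eqref{AMGM}. The distributional Hessian of $\varphi$ is a nonnegative matrix-valued measure whose trace has no singular part in $K$, so it is equal to $z\,\Id$ in $K$. Thus $\nabla\varphi(y)=z\,y+b$ in $K$. As this map pushes $w^2\,dy$ forward to $u^2\,dx$, we get $\Omega=z\,K+b$ and $w(y)=z^{d/2}\,u(z\,y+b)$.

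Finally, \eqref{Main} can be rewritten as
\begin{equation}\label{Deficit}
\I[w]-c\,\Ent[w]\ge\Lambda_c(\Omega)+\frac{c\,d}2\,\big(z^2-1-\log z^2\big)+\frac m2\,\big(s^{-2}-1\big)\,.
\end{equation}
Let $w$ be any nonnegative minimizer for $\Lambda_c(\Omega)$. It is positive and continuous in $K=\Omega$, and $s=1$. By~\eqref{Deficit}, $z=1$ and equality holds in~\eqref{Main}. Then $\Omega=\Omega+b$, so that $b=0$ and $w=u$.
\end{proof}

\section{The Brunn-Minkowski inequality for entropy-energy constants}\label{Sec:BM}

In this section we prove the first half of Theorem~\ref{Thm1}. Let $\Omega\in\Cvx$ and let $u$ be a nonnegative minimizer for $\E_q(\Omega)$. For any $w\in\M(\Omega)$,
\[
\I[w]\ge\I[u]\,e^{(\Ent[w]-\Ent[u])/p}\ge\I[u]+c\,\big(\Ent[w]-\Ent[u]\big)\quad\mbox{with}\quad c:=\frac{\I[u]}p\,.
\]
Hence $u$ is the minimizer of Lemma~\ref{Lem:Main} for this value of $c$, and
\[
\frac{c\,d}2=\vartheta\,\I[u]\,,\qquad\frac m2=(1-\vartheta)\,\I[u]\,.
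\]
In particular, nonnegative minimizers for $\E_q$ are positive and continuous.

Let $K\in\Cvx$ and let $w$ be a nonnegative minimizer for $\E_q(K)$. By~\eqref{Main} and the arithmetic-geometric mean inequality,
\[
\I[w]\ge\I[u]\,\big(\vartheta\,z^2+(1-\vartheta)\,s^{-2}\big)\ge\I[u]\,z^{2\vartheta}\,s^{-1/\gamma}\,.
\]
Since $z^{2\vartheta}=e^{(\Ent[w]-\Ent[u])/p}$, this is the Minkowski type inequality
\begin{equation}\label{Minkowski}
\E_q(K)^{-\gamma}\le\E_q(\Omega)^{-\gamma}\int_{\Sph}h_K\,d\sigma\,.
\end{equation}
Equality in~\eqref{Minkowski} implies equality in~\eqref{Main}, and then $K$ and $\Omega$ are homothetic.

We now take $\Omega=\Omega_t$, and $K=\Omega_0$ and $K=\Omega_1$ in turn. Support functions are linear with respect to Minkowski addition, so
\begin{equation}\label{Linear}
(1-t)\,s_0+t\,s_1=1\,,\qquad\mbox{where}\quad s_i:=\int_{\Sph}h_{\Omega_i}\,d\sigma\,.
\end{equation}
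Averaging the two inequalities~\eqref{Minkowski} gives~\eqref{BME}. If there is equality, both $\Omega_0$ and $\Omega_1$ are homothetic to $\Omega_t$. The converse follows from the homogeneity and the translation invariance of $\E_q$.

The same argument applies to the third functional in~\eqref{Functionals}.

\begin{prop}\label{Prop:Alpha} Let $q\in(2,2^*)$, $\mu>0$ and $\alpha_\mu(\Omega):=\inf_{\M(\Omega)}\big(\I-\mu\,e^{\Ent/p}\big)$. The infimum is achieved by a log-concave function, and
\[
\alpha_\mu(\Omega_t)\le(1-t)\,\alpha_\mu(\Omega_0)+t\,\alpha_\mu(\Omega_1)\,.
\]
\end{prop}

\begin{proof} Let $u$ be a nonnegative minimizer on $\Omega=\Omega_t$ and $c:=\frac\mu p\,e^{\Ent[u]/p}$. By convexity of the exponential, $u$ also minimizes $\I-c\,\Ent$, so that Lemma~\ref{Lem:Main} applies. For $w\in\M(\Omega_i)$ we have
\[
\mu\,\big(e^{\Ent[w]/p}-e^{\Ent[u]/p}\big)=c\,p\,\big(z^{2\vartheta}-1\big)\le\frac{c\,d}2\,\big(z^2-1\big)\,.
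\]
Together with~\eqref{Main} and $s^{-2}-1\ge2\,(1-s)$, this gives $\alpha_\mu(\Omega_i)\ge\alpha_\mu(\Omega_t)+m\,(1-s_i)$. We conclude by~\eqref{Linear}.
\end{proof}

\section{Sobolev constants and potentials in $\mathrm L^p$}\label{Sec:Sobolev}

By Jensen's inequality for the probability measure $u^2\,dx$,
\begin{equation}\label{Jensen}
e^{\Ent[u]/p}\le\|u\|_q^2\quad\forall\,u\in\M(\Omega)\,.
\end{equation}
Conversely, an entropy-energy inequality implies a Sobolev inequality if one cuts a function into slices according to its values. This idea is developed by D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste in \cite{BCLS}. We need a version in which almost nothing is lost when $q$ is close to $2$, and for this we use Gaussian slices of large width. For $w\neq0$, let
\[
\mathcal N[w]:=\|w\|_2^2\;e^{\frac1p\,\Ent[w/\|w\|_2]}\,,
\]
so that~\eqref{Jensen} reads $\mathcal N[w]\le\|w\|_q^2$.

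\begin{lem}\label{Lem:Slices} Let $u\in C^\infty_c(\Omega)\setminus\{0\}$. There is a family $(w_r)_{r\in\R}$ in $\mathrm H^1_0(\Omega)\setminus\{0\}$ such that
\[
\int_\R\|w_r\|_2^2\,dr=\|u\|_2^2\,,\quad\int_\R\|\nabla w_r\|_2^2\,dr=\beta_q\,\|\nabla u\|_2^2\,,\quad\int_\R\mathcal N[w_r]\,dr\ge e^{-\delta}\,\|u\|_q^2\,.
\]
\end{lem}

\begin{proof} By homogeneity we may assume that $\|u\|_q=1$. Let
\[
a:=\frac1{\delta\,(1+\delta)}\,,\qquad\eta(\tau):=\frac{e^{-\tau^2/(2a)}}{\sqrt{2\,\pi\,a}}\,,\qquad w_r:=u\,\sqrt{\eta\big(\log u^2-r\big)}\,,
\]
with $w_r=0$ where $u=0$. Each $w_r$ is a $C^1$ function of $u$. The first identity holds because $\int_\R\eta\,d\tau=1$. With $\tau=\log u^2-r$ we have $\nabla w_r=\sqrt{\eta(\tau)}\,(1-\tau/a)\,\nabla u$, and the second identity follows from
\[
\int_\R\eta(\tau)\,(1-\tau/a)^2\,d\tau=1+1/a=\beta_q\,.
\]

For the last estimate, recall that $q/2=1+\delta$ and $q/p=2\,\delta$, and let
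\[
f(r):=\mathcal N[w_r]^{q/2}=\|w_r\|_2^2\;e^{\delta\,\ell(r)}\,,\qquad\ell(r):=\frac1{\|w_r\|_2^2}\int_\Omega w_r^2\,\log w_r^2\,dx\,.
\]
On the one hand, $f(r)\le\|w_r\|_q^q\le(2\,\pi\,a)^{-q/4}$ by~\eqref{Jensen}, so that
\begin{equation}\label{Sup}
\mathcal N[w_r]=f(r)^{1-\frac1p}\ge(2\,\pi\,a)^{\delta/2}\,f(r)\,.
\end{equation}
On the other hand, for any $b\in\R$ we have $e^{\delta\,\ell}\ge e^{\delta\,(r+b)}\,\big(1+\delta\,(\ell-r-b)\big)$, and hence
\[
f(r)\ge e^{\delta\,(r+b)}\int_\Omega w_r^2\,\Big(1+\delta\,\big(\log w_r^2-r-b\big)\Big)\,dx\,.
\]
We integrate in $r$ and, for fixed $x$, use the variable $\tau=\log u^2-r$. The double integral converges absolutely and factorizes, one factor being $\int_\Omega|u|^q\,dx=1$. Thus
\[
\int_\R f\,dr\ge e^{\delta\,b}\int_\R e^{-\delta\,\tau}\,\eta(\tau)\,\Big(1+\delta\,\big(\tau+\log\eta(\tau)-b\big)\Big)\,d\tau\,.
\]
Now $e^{-\delta\,\tau}\,\eta(\tau)=e^{a\,\delta^2/2}\,\eta(\tau+a\,\delta)$. We take for $b$ the mean of $\tau+\log\eta(\tau)$ with respect to $\eta(\tau+a\,\delta)\,d\tau$, namely
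\[
b=-\,a\,\delta-\tfrac12\,\log(2\,\pi\,a)-\tfrac12-\tfrac12\,a\,\delta^2\,,
\]
and find that
\[
\int_\R f\,dr\ge e^{\delta\,b+a\,\delta^2/2}=(2\,\pi\,a)^{-\delta/2}\,e^{-\frac\delta2-\frac a2\,\delta^2\,(1+\delta)}=(2\,\pi\,a)^{-\delta/2}\,e^{-\delta}\,.
\]
With~\eqref{Sup}, this is the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}] The inequality $\K_q\le\E_q$ follows from~\eqref{Jensen}. By definition, $\|\nabla w_r\|_2^2\ge\E_q(\Omega)\,\mathcal N[w_r]$. Integrating in $r$ and using Lemma~\ref{Lem:Slices}, we get
\[
\beta_q\,\|\nabla u\|_2^2\ge e^{-\delta}\,\E_q(\Omega)\,\|u\|_q^2\quad\forall\,u\in C^\infty_c(\Omega)\,,
\]
that is, $\E_q\le\kappa_q\,\K_q$. Inequality~\eqref{BMK} follows from~\eqref{BME} if we use the first inequality in~\eqref{Comparison} on $\Omega_t$ and the second one on $\Omega_0$ and $\Omega_1$.
\end{proof}

The passage from interpolation inequalities to eigenvalue bounds by H\"older's inequality goes back to J.B.~Keller \cite{Keller} and to E.H.~Lieb and W.~Thirring \cite{LT}. We use it, as well as its exponential version in Section~\ref{Sec:Log}, in the form given by J.~Dolbeault, M.J.~Esteban and A.~Laptev in \cite{DEL}.

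\begin{proof}[Proof of Corollary~\ref{Cor:Lp}] Let $\mu':=\kappa_q\,\mu$ and $u\in C^\infty_c(\Omega_i)\setminus\{0\}$. The slices of $u$ satisfy
\[
\|\nabla w_r\|_2^2\ge\mu'\,\mathcal N[w_r]+\alpha_{\mu'}(\Omega_i)\,\|w_r\|_2^2\,.
\]
We integrate in $r$ and use $\mu'\,e^{-\delta}=\beta_q\,\mu$. By H\"older's inequality, we obtain
\[
\alpha_{\mu'}(\Omega_i)\,\|u\|_2^2\le\beta_q\,\big(\|\nabla u\|_2^2-\mu\,\|u\|_q^2\big)\le\beta_q\int_{\Omega_i}\big(|\nabla u|^2-V_i\,u^2\big)\,dx\,.
\]
By density, $\alpha_{\mu'}(\Omega_i)\le\beta_q\,\lambda_1(\Omega_i,V_i)$.

Next let $u$ be the log-concave minimizer for $\alpha_{\mu'}(\Omega_t)$ and $V:=\mu'\,(u/\|u\|_q)^{q-2}$. Then $V$ is log-concave, $\|V\|_p=\mu'$ and, by~\eqref{Jensen},
\[
\lambda_1(\Omega_t,V)\le\I[u]-\mu'\,\|u\|_q^2\le\alpha_{\mu'}(\Omega_t)\,.
\]
The conclusion follows from Proposition~\ref{Prop:Alpha}.
\end{proof}

\section{The logarithmic Sobolev case}\label{Sec:Log}

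We now complete the proof of Theorem~\ref{Thm1}. We apply Lemma~\ref{Lem:Main} with $\Omega=\Omega_t$, $K=\Omega_i$ and the nonnegative minimizer for $\Lambda_c(\Omega_i)$, and denote by $z_i$ the corresponding value of $z$. Since $s^{-2}-1\ge2\,(1-s)$, inequality~\eqref{Deficit} gives
\[
\Lambda_c(\Omega_i)\ge\Lambda_c(\Omega_t)+\frac{c\,d}2\,\big(z_i^2-1-\log z_i^2\big)+m\,(1-s_i)\,,\qquad i=0,\,1\,.
\]
The middle term is nonnegative, and the last one has zero average by~\eqref{Linear}. This proves~\eqref{BML}. If equality holds, then $z_0=z_1=1$ and there is equality in~\eqref{Main} for both domains, so $\Omega_0$ and $\Omega_1$ are translates of $\Omega_t$. The converse is obvious.

\begin{proof}[Proof of Corollary~\ref{Cor:Exp}] For any $w\in\M(\Omega_i)$, Jensen's inequality shows that
\[
\int_{\Omega_i}V_i\,w^2\,dx\le c\,\Ent[w]+c\,\log\int_{\Omega_i}e^{V_i/c}\,dx\le c\,\Ent[w]\,,
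\]
and hence $\lambda_1(\Omega_i,V_i)\ge\Lambda_c(\Omega_i)$. Let $u$ be the nonnegative minimizer for $\Lambda_c(\Omega_t)$ and $V:=c\,\log u^2$. This potential is concave by Lemma~\ref{Lem:Main} and satisfies $\int_{\Omega_t}e^{V/c}\,dx=1$. With $u$ as a test function we get $\lambda_1(\Omega_t,V)\le\Lambda_c(\Omega_t)$, and we conclude by~\eqref{BML}.
\end{proof}

\appendix
\section{Large dimensions}

\subsection{Cartesian powers}\label{App:Powers}

Given $q\in(2,2^*)$, define $q_n$ by $q_n/(q_n-2)=n\,p$. This exponent is subcritical in dimension $n\,d$, with the same values of $\vartheta$ and $\gamma$.

\begin{prop}\label{Prop:Powers} For any $\Omega\in\Cvx$ we have $\lim_{n\to+\infty}\frac1n\,\K_{q_n}(\Omega^n)=\E_q(\Omega)$.\end{prop}

\begin{proof} Since $\kappa_{q_n}\to1$, by~\eqref{Comparison} it is enough to check that $\E_{q_n}(\Omega^n)=n\,\E_q(\Omega)$. Product functions give the inequality $\le$. Conversely, let $w\in\M(\Omega^n)$ be smooth and compactly supported, with variables $x_1,\dots,x_n\in\Omega$, and let
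\[
\Ent_i:=\int_{\Omega^n}w^2\,\log\frac{w^2}{\int_\Omega w^2\,dx_i}\;dx_1\cdots dx_n\,.
\]
The definition of $\E_q(\Omega)$, applied in the variable $x_i$, and Jensen's inequality give $\|\nabla_{x_i}w\|_2^2\ge\E_q(\Omega)\,e^{\Ent_i/p}$. By the chain rule for the Shannon entropy, and because conditioning decreases it, we have $\sum_i\Ent_i\ge\Ent[w]$. Summing over $i$ and using the convexity of the exponential, we get $\I[w]\ge n\,\E_q(\Omega)\,e^{\Ent[w]/(n\,p)}$.
\end{proof}

As $(\Omega_t)^n=(1-t)\,\Omega_0^n+t\,\Omega_1^n$, the limit of~\eqref{BM} along Cartesian powers is~\eqref{BME}.

\subsection{The order of the constant in~\eqref{Comparison}}\label{App:Order}

Let $d\ge3$ and $\Omega\in\Cvx$. By~\eqref{Stam},
\[
\E_q(\Omega)\ge\big(\tfrac12\,\pi\,e\,d\big)^\vartheta\,\lambda_1(\Omega,0)^{1-\vartheta}\,.
\]
On the other hand, $\limsup_{q\to2^*}\K_q(\Omega)$ is at most the Sobolev constant $\pi\,d\,(d-2)\,\big(\Gamma(d/2)/\Gamma(d)\big)^{2/d}$ of \cite{Aubin,Talenti}. Stirling's formula then yields
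\[
\liminf_{q\to2^*}\frac{\E_q(\Omega)}{\K_q(\Omega)}\ge1+\frac{2-\log2}d+o\Big(\frac1d\Big)\quad\mbox{as}\quad d\to+\infty\,,
\]
to be compared with $\lim_{q\to2^*}\kappa_q=1+4/d+o(1/d)$.

\end{document}
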